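\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\D}{\Diamond}
\newcommand{\nb}{\nabla}
\newcommand{\Op}{\heartsuit}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\F}{\mathsf{F}}
\newcommand{\LL}{\mathbf{GLTS}}

\begin{document}

\title{Solovay's theorems for Turing progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
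\maketitle

\begin{abstract}
We determine the full propositional logic of Turing progressions. Its language has variables for sentences and for theories, all Boolean connectives, $n$-consistency statements about possibly infinite theories, and the $\al$-fold iteration of $n$-consistency for every $n$ and every $\al$ of a natural notation system. These can be nested freely. We prove analogues of both completeness theorems of Solovay: one calculus generates the principles that are always provable in $\EA^+$ and also characterizes those that are always true. Both sets are decidable, and so are the valid inclusions and $\Pi_{n+1}$-conservation results between progressions.
\end{abstract}

\section{Introduction}

G\"odel's second theorem provides every sound axiomatized theory of arithmetic with a true sentence that it misses, namely its own consistency. Turing \cite{Tur} proposed adding such sentences transfinitely often, and Feferman \cite{Fef} did the same with uniform reflection. Through the work of Schmerl \cite{Sch} and Beklemishev \cite{B03}, the progressions based on $n$-consistency have become a standard scale for the strength of theories.

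For provability in a single theory, the general laws are completely known. Solovay \cite{Sol} showed that the always provable ones form the modal logic $\mathbf{GL}$, and that the always true ones are obtained by adding reflection. It is natural to ask for the same two theorems for Turing progressions. Previous work answers parts of this question, in two ways.

The first keeps the Boolean connectives and limits the theories. Japaridze's logic $\mathbf{GLP}$ \cite{Jap,Ign,B11} treats all notions of $n$-consistency, but only for finite extensions of one theory, so it can only approximate limit stages. Beklemishev \cite{B91}, following Carlson \cite{Car}, has modalities for the stages of a progression, but for ordinary consistency over a fixed base. In \cite{B96} he determines the bimodal logics of various pairs of fragments of arithmetic.

The second keeps the progressions as operators and gives up negation. The Turing--Schmerl calculus of Hermo Reyes and Joosten \cite{HJ} has an operator $\pr{n^\al}$ for the $\al$-fold iteration of $n$-consistency. It is complete for inclusions between the theories built from $\EA^+$ by these operators and unions, and it has no variables. Beklemishev \cite{B18} expresses iterations below $\varepsilon_0$ by conservativity operators $\nb_n$ in a strictly positive calculus $\mathrm{RC}^\nb$, and proves its variable-free fragment complete. The recent calculus of Pakhomov and Lazar \cite{PL} for stronger reflection principles is strictly positive as well.

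Here we remove both limitations. In our language a progression may start from any theory, its stages may be combined with other theories and with arbitrary sentences, and the $n$-consistency of the result is again a sentence, which may be negated or used as a new base. We give a calculus $\LL$ for this language and prove that it is decidable and satisfies both of Solovay's theorems (Theorems \ref{main1} and \ref{main2}).

There are two difficulties. Because of negation, a counterexample must control which sentences are \emph{in}consistent with an infinite theory. Moreover, the base theory must be weak: Schmerl's formula fails over $\PA$, where $1$-consistency implies the consistency of stage $\om$. So the induction that makes the Solovay functions of $\mathbf{GLP}$ converge is not available. We construct Solovay sentences that use at each node only the induction implied by the consistency statements of that node. The level-by-level layout comes from the proofs for $\mathbf{GLP}$. The idea of making a move when a theorem with a small proof turns out to be false comes from the logics of $\Pi_1$-conservativity and tolerance; see \cite{JdJ}.

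Section \ref{prog} fixes the arithmetical setting. Sections \ref{lang} and \ref{calc} introduce the language and the calculus and state the main results. In Section \ref{nf} we obtain normal forms and attach a finite tableau to each underivable sequent. Section \ref{sound} proves soundness, and Section \ref{compl} realizes the tableaux in arithmetic. Section \ref{misc} gives some consequences.

\section{Turing progressions}\label{prog}

\subsection{Arithmetical preliminaries}

We work in the language of arithmetic with exponentiation. Throughout, $T$ is $\EA^+$, elementary arithmetic with the totality of superexponentiation. Its axioms are $\Pi_2$. (A definitional variant is used in \cite{HJ}.) A \emph{theory} is an extension of $T$ given by a $\Delta_0$ definition of its axioms, possibly with parameters. We write $U\subseteq V$ for $\forall x\,(\Box_Ux\to\Box_Vx)$, and $U\equiv V$ for mutual inclusion.

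The union of two theories is $U+V$. The theory $U\vee V$ is axiomatized by disjunctions of an axiom of $U$ and one of $V$, so it proves the common theorems of both. The theory $\Pi_{n+1}(U)$ extends $T$ by the sentences $\pi\vee\bar p\ne\bar p$, where $p$ is a $U$-proof of the $\Pi_{n+1}$-sentence $\pi$. Provably in $T$, its theorems are the $T$-consequences of single $\Pi_{n+1}$-theorems of $U$ \cite[Section 2]{B18}.

The $\Pi_{n+1}$-sentence $\Con_n(U)$ says that all $\Pi_{n+1}$-theorems of $U$ are true. We put $[n]\chi:=\neg\Con_n(T+\neg\chi)$. The following facts are standard; see \cite{B05,HP}.

\begin{lemma}\label{facts}
Let $\sigma(x)$ be $\Sigma_{n+1}$. Provably in $T$:
\begin{enumerate}
\item $\Con_{n+1}(U)\to\Con_n(U)$, and $\Pi_{n+1}(U)\subseteq T+\Con_n(U)$;
\item $\sigma(x)\to[n]\sigma(\dot x)$, and $\Con_n(U)\wedge[n]\chi\to\Con_n(U+\chi)$;
\item $\Con_{n+1}(T)\wedge[n]\sigma(\dot x)\to\sigma(x)$;
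\item $\Con_n(U)\to\Con_n(U+\neg\Con_n(U))$.
\end{enumerate}
Moreover $T+\Con_{n+1}(T)$ contains $\IS_n$, which proves induction for all formulas built from $\Sigma_n$-formulas by connectives and bounded quantifiers.
\end{lemma}

Since superexponentiation is total, $T$ can build proofs by iterating an elementary operation any finite number of times. We shall use this without comment.

\subsection{Smooth progressions}

Fix an elementary well-ordering with elementary operations $+$, $\al\mapsto\om^\al$ and $\al\mapsto\varepsilon_\al$, such as the usual notation system for $\Gamma_0$ or for the Bachmann--Howard ordinal. All ordinals below belong to it. Put
\[
E(0)=0,\quad E(1+\al)=\varepsilon_\al,\qquad \om_0(\ga)=\ga,\quad\om_{j+1}(\ga)=\om^{\om_j(\ga)}.
\]
We assume that $T$ verifies the elementary laws of the ordering and the operations. These include the continuity of $+$ and, for $\al>0$, the equations
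\[
\om^\al=\sup_{\be<\al,\ k<\om}\om^\be\cdot k,\qquad E(\al)=\sup_{\be<\al,\ j<\om}\om_j(E(\be)+1).
\]
No transfinite induction is assumed in $T$.

\begin{definition}
The \emph{Turing progressions} over $U$ and \emph{Feferman's progression} are given by
\begin{align*}
(U)_n^\al&:=U+\{\Con_n((U)_n^\be):\be<\al\},\\
F_\al&:=T+\{\Con_k(F_\be):\be<\al,\ k<\om\}.
\end{align*}
They are presented by the fixed point theorem, with $n$ and $\al$ as parameters.
\end{definition}

Thus $F_0=T$ and $F_1\equiv\PA$, and every $F_\al$ is sound. Provably in $T$, the theory $(U)_n^\al$ is monotone in $U$ and $\al$, each of its theorems follows from $U$ and at most one of the new axioms, and $(U)_n^{\al+\be}\equiv((U)_n^\al)_n^\be$; see \cite{B95,HJ}. Such facts are obtained by Schmerl's \emph{reflexive induction}: to prove $\forall\al\,A(\al)$ in $T$, it is enough to derive $A(\al)$ in $T$ from $\Box_T\forall\be{<}\dot\al\,A(\be)$.

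\section{A Boolean language for Turing progressions}\label{lang}

An infinite theory has no negation, although the statement of its consistency has one. We therefore use two sorts.

\begin{definition}
\emph{Formulas} $\varphi$ and \emph{terms} $t$ are built from sentence variables $p$ and theory variables $X$ as follows:
\begin{align*}
\varphi&::=p\mid\top\mid\bot\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\D_nt,\\
t&::=\varphi\mid X\mid\F_\al\mid t\wedge t\mid t\vee t\mid\pr{n^\al}t\mid\nb_nt.
\end{align*}
A term is \emph{guarded} if every $\nb_n$ in it occurs in the form $\nb_n(\D_{n+1}\top\wedge t)$.
\end{definition}

The operators $\nb_n$ are auxiliary. The language of Turing progressions proper consists of the terms without $\nb$, and all of these are guarded.

\begin{definition}
An \emph{interpretation} $*$ assigns a sentence to each $p$ and a theory to each $X$. On formulas it commutes with the connectives, and $(\D_nt)^*:=\Con_n(t^*)$. Used as a term, $\varphi$ denotes $T+\varphi^*$. Further,
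\begin{gather*}
\F_\al^*:=F_\al,\qquad(t\wedge s)^*:=t^*+s^*,\qquad(t\vee s)^*:=t^*\vee s^*,\\
(\pr{n^\al}t)^*:=(t^*)_n^\al,\qquad(\nb_nt)^*:=\Pi_{n+1}(t^*).
\end{gather*}
\end{definition}

The two readings of a conjunction or disjunction of formulas give provably equivalent theories. Provability of $\varphi$ in $t$ is expressed by $\neg\D_0(t\wedge\neg\varphi)$. The language of \cite{HJ} consists of the terms built from $\top$ by $\wedge$ and $\pr{n^\al}$.

\section{The calculus $\LL$}\label{calc}

The calculus is named after G\"odel, L\"ob, Turing and Schmerl. It derives sequents $t\vdash s$, read as ``$t$ contains $s$''. We write $t\equiv s$ for the two sequents $t\vdash s$ and $s\vdash t$. The symbol $\Op$ stands for either $\D$ or $\nb$, with the same choice throughout a statement.

\begin{definition}
The axioms of $\LL$ are:
\begin{enumerate}
\item the inequalities of bounded distributive lattices, $\varphi\wedge\neg\varphi\vdash\bot$ and $\top\vdash\varphi\vee\neg\varphi$;
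\item $\Op_n\bot\vdash\bot$, \quad $\Op_n(t\vee s)\vdash\Op_nt\vee\Op_ns$;
\item $t\vdash\nb_nt$, \quad $\D_nt\vdash\nb_nt$, \quad $\Op_{n+1}t\vdash\Op_nt$;
\item $\nb_n\Op_nt\vdash\Op_nt$, \quad $\Op_n\nb_nt\vdash\Op_nt$;
\item $\Op_nt\wedge\Op_ms\vdash\Op_n(t\wedge\Op_ms)$ \quad for $m<n$;
\item L\"ob's axiom: $\D_nt\vdash\D_n(t\wedge\neg\D_nt)$;
\item $\top\vdash\F_0$, \quad $\F_\al\vdash\F_\be$, \quad $\F_\al\wedge\varphi\vdash\D_n(\F_\be\wedge\varphi)$ \quad for $\be<\al$;
\item $\pr{n^0}t\equiv t$, \quad $\pr{n^1}t\equiv t\wedge\D_nt$, \quad $\pr{n^{\al+\be}}t\equiv\pr{n^\be}\pr{n^\al}t$;
\item the Schmerl axioms:
\begin{align*}
\pr{n^{\om^{1+\al}}}t&\equiv t\wedge\nb_n\pr{(n+1)^\al}\D_{n+1}t,\\
\pr{n^{\varepsilon_\al}}t&\equiv t\wedge\nb_n(\D_{n+1}t\wedge\F_{1+\al}).
\end{align*}
\end{enumerate}
The rules are:
\begin{enumerate}
\item from $t\vdash s$ and $s\vdash u$ infer $t\vdash u$;
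\item from $u\vdash t$ and $u\vdash s$ infer $u\vdash t\wedge s$;
\item from $t\vdash u$ and $s\vdash u$ infer $t\vee s\vdash u$;
\item from $t\vdash s$ infer $\Op_nt\vdash\Op_ns$.
\end{enumerate}
\end{definition}

Axioms 3--5 are those of $\mathrm{RC}^\nb$ \cite{B18}. We can now state our results.

\begin{theorem}\label{main1}
Let $t$ be guarded, and let $s$ be guarded or of the form $\nb_nu$ with $u$ guarded. The following are equivalent, and it is decidable whether they hold:
\begin{enumerate}[(i)]
\item $t\vdash s$ is derivable in $\LL$;
\item $T$ proves $s^*\subseteq t^*$ for every interpretation $*$;
\item $s^*\subseteq t^*$ is true for every interpretation $*$.
\end{enumerate}
\end{theorem}

With $t=\top$ and $s$ a formula, this is the analogue of Solovay's first theorem. With $s=\nb_nu$, it characterizes the $\Pi_{n+1}$-conservativity of $u$ over $t$.

\begin{theorem}\label{main2}
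A guarded formula $\varphi$ is true in $\mathbb N$ under every interpretation if and only if $\F_\be\vdash\varphi$ is derivable for some $\be$. The set of these formulas is decidable.
\end{theorem}

Two derived principles will be needed.

\begin{proposition}\label{der}
For $m<n$ the following are derivable:
\begin{enumerate}
\item $\Op_n(t\wedge\nb_ms)\equiv\Op_nt\wedge\Op_ms$;
\item $\nb_n\D_ms\vdash\D_ms$ and $\nb_n\neg\D_ms\vdash\neg\D_ms$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Item 1, use $\Op_n\nb_ms\vdash\Op_m\nb_ms\vdash\Op_ms$ from left to right, and Axiom 5 with $\Op_ms\vdash\nb_ms$ from right to left. The first half of Item 2 follows from Axioms 3 and 4. For the second, $\D_ms\equiv\nb_m\D_ms$, so Item 1 gives $\nb_n\neg\D_ms\wedge\D_ms\vdash\nb_n\bot\vdash\bot$.
\end{proof}

\section{Normal forms}\label{nf}

\subsection{Each guarded term is a disjunction of clauses}

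\begin{definition}
Normal formulas and $k$-clauses are defined simultaneously. A \emph{normal formula} is a Boolean combination of sentence variables and formulas $\D_ns$ with $s$ an $n$-clause. A \emph{$k$-clause} is a finite conjunction of
\begin{enumerate}[i)]
\item normal formulas, theory variables and constants $\F_\ga$;
\item terms $\nb_nu$, where $n\geq k$ and $u$ is an $n$-clause with the conjunct $\D_{n+1}\top$.
\end{enumerate}
The empty conjunction is $\top$. For a clause $s$, the $k$-clause $s^{\geq k}$ is obtained by deleting the conjuncts $\nb_mu$ with $m<k$.
\end{definition}

\begin{theorem}\label{normal}
Every guarded term is effectively equivalent to a disjunction of $0$-clauses, and every guarded formula to a normal formula.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the class of terms equivalent to a disjunction of $0$-clauses. It is closed under $\wedge$ and $\vee$. If $s$ is a $0$-clause and $\nb_{m_i}u_i$ are its conjuncts with $m_i<n$, then Proposition \ref{der} gives
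\begin{equation}\label{pull}
\Op_ns\equiv\Op_ns^{\geq n}\wedge\bigwedge_i\Op_{m_i}u_i.
\end{equation}
So for $t\in\mathcal N$, by Axiom 2, the formula $\D_nt$ is equivalent to a normal one. Likewise $\nb_nt\in\mathcal N$, provided that $t\vdash\D_{n+1}\top$.

Next, $\mathcal N$ is closed under $\pr{n^\al}$, by induction on $\al$ for all $n$ at once. If $\al\leq1$ or $\al$ is a sum of two smaller ordinals, use Axiom 8. Otherwise $\al$ is $\om^{1+\be}$ with $\be<\al$, or an $\varepsilon$-number. Then use Axiom 9, where in both cases the argument of $\nb_n$ implies $\D_{n+1}\top$. The theorem follows by induction on terms and formulas.
\end{proof}

\subsection{Each underivable sequent has a finite tableau}

Let $\Gamma$ be a finite set of $0$-clauses in which all operators have subscript at most $N$. We call $\Gamma$ \emph{adequate} if it contains $\F_0,\D_0\top,\dots,\D_N\top$ and is closed under subexpressions and the maps $s\mapsto s^{\geq k}$. Let $\Gamma'$ consist of $\Gamma$ and all $\D_ks$ and $\nb_ks$, where $k\leq N+1$ and $s\in\Gamma$ is a $k$-clause. All terms in the next two definitions range over $\Gamma'$.

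\begin{definition}
A \emph{type} is a set $\Phi\subseteq\Gamma'$ with the following properties.
\begin{enumerate}[(T1)]
\item Membership in $\Phi$ respects the propositional connectives. The constants in $\Phi$ form a nonempty initial segment of those in $\Gamma$; we call the largest one $\F_{\be(\Phi)}$.
\item If $\Op_ks\in\Gamma\cap\Phi$, then $\D_j\top\in\Phi$ for all $j\leq k$.
\item Let $s\in\Gamma$ be a $k$-clause, $k\leq N$. If $\Op_{k+1}s^{\geq k+1}\in\Phi$, and $\Op_ku\in\Phi$ for every conjunct $\nb_ku$ of $s$, then $\Op_ks\in\Phi$.
\item If $s\in\Gamma\cap\Phi$ is an $(N+1)$-clause, then $\nb_{N+1}s\in\Phi$. If in addition $\be(\Phi)>0$, and no conjunct of $s$ is a theory variable or $\F_{\be(\Phi)}$, then $\D_{N+1}s\in\Phi$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{tableau} is a tree of $\D$-nodes and $\nb$-nodes. Each node $y$ has a type $\Phi_y$, a \emph{level} $\ell(y)$, and a \emph{task} $s_y\in\Gamma\cap\Phi_y$, which is an $\ell(y)$-clause. The root $o$ is a $\D$-node of level $0$. The children of $y$ are exactly:
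\begin{enumerate}[i)]
\item for each $\D_ns\in\Gamma\cap\Phi_y$ with $n\geq\ell(y)$, one $\D$-node of level $n$ with task $s$, whose type omits $\D_ns$;
\item for each conjunct $\nb_nu$ of $s_y$, one $\nb$-node of level $n$ with task $u$.
\end{enumerate}
For a child $z$ of $y$ of level $n$ we require:
\begin{enumerate}[(E1)]
\item $\Op_ns\in\Phi_z$ implies $\Op_ns\in\Phi_y$;
\item for $m<n$, $\D_ms\in\Phi_z$ if and only if $\D_ms\in\Phi_y$;
\item if $z$ is a $\D$-node, $\nb_ns\in\Phi_z$ implies $\D_ns\in\Phi_y$.
\end{enumerate}
\end{definition}

Levels do not decrease along a branch. By (E1), each formula $\D_ns$ therefore produces at most one node on a branch. The task of a $\nb$-node is shorter than that of its parent. So tableaux have height at most $(|\Gamma|+1)^2$, and the finitely many tableaux over $\Gamma$ can be listed.

Let $t$ and $s$ be as in Theorem \ref{main1}. By Theorem \ref{normal}, we may write $t$ as a disjunction of $0$-clauses $t_i$. Using \eqref{pull} as well, we may write $s$ as a combination by $\wedge$ and $\vee$ of \emph{components}. These are normal formulas, theory variables, constants, and terms $\nb_ku$ with $u$ a $k$-clause. Choose an adequate $\Gamma$ containing the $t_i$, the components of the first three kinds and the clauses $u$, with $N$ at least each such $k$. A tableau \emph{refutes} $t\vdash s$ if $s_o$ is one of the $t_i$, and $s$ becomes false when exactly the components in $\Phi_o$ are counted as true.

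\begin{proposition}\label{tab}
If $t\vdash s$ is not derivable, then some tableau refutes it.
\end{proposition}

\begin{proof}
The terms modulo $\equiv$ form a distributive lattice. Call a prime filter $\Psi$ a \emph{$\Op_n$-successor} of a prime filter $\Phi$ if $\Op_nu\in\Phi$ for all $u\in\Psi$. By Axiom 2, the set $\{u:\Op_nu\notin\Phi\}$ is an ideal. Hence, if $\Op_nu\in\Phi$, some $\Op_n$-successor of $\Phi$ contains $u$.

Put at the root a prime filter containing $t$ but not $s$. It contains some $t_i$, which we take as the task. For the child belonging to $\nb_nu$, take a $\nb_n$-successor containing $u$. For the child belonging to $\D_nu$, use L\"ob's axiom and take a $\D_n$-successor containing $u\wedge\neg\D_nu$. Finally, intersect all filters with $\Gamma'$.

Property (T1) follows from Axioms 1 and 7. Property (T2) follows from Axioms 3 and 4, since $s\vdash\D_k\top$ whenever $\nb_ks\in\Gamma$. For (T3) use \eqref{pull} and Axiom 3, and for (T4) use Axioms 3 and 7. Every $\D_n$-successor is a $\nb_n$-successor by Axiom 3. So Axiom 4 yields (E1) and (E3), and Proposition \ref{der}.2 yields (E2).
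\end{proof}

\section{Arithmetical soundness of $\LL$}\label{sound}

\begin{theorem}[Soundness]\label{soundness}
If $t\vdash s$ is derivable, then $T\vdash s^*\subseteq t^*$ for every interpretation $*$.
\end{theorem}

\begin{proof}
The rules and Axiom 1 are immediate. For Axiom 2, a $\Pi_{n+1}$-theorem of $U$ and one of $V$ have as disjunction a $\Pi_{n+1}$-theorem of $U\vee V$. Axioms 3--5 are verified in \cite{B18}. Axiom 6 is Lemma \ref{facts}.4. For the last part of Axiom 7, apply Lemma \ref{facts}.2 to $\Con_k(F_\be)$, where $k\geq n$ and $\varphi^*\in\Sigma_{k+1}$. Axiom 8 was recalled in Section \ref{prog}. Axiom 9 is Proposition \ref{schmerl} below.
\end{proof}

The rest of this section adapts results of Schmerl and Beklemishev; compare \cite{B03,B18,BP}. We give proofs because we need these results over arbitrary bases and uniformly in $n$. The $T$-proofs described here and in Section \ref{prog} depend elementarily on $n$, verifiably in $T$. We begin with Beklemishev's reduction property \cite[Theorem 7]{B18}.

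\begin{lemma}\label{red}
Given a theory $Y$, let $Q_0:=\top$ and $Q_{k+1}:=\Con_n(Y+Q_k)$. Provably in $T$, a $\Pi_{n+1}$-sentence $\pi$ is a theorem of $T+\Con_{n+1}(Y)$ if and only if it is a theorem of some $T+Q_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{facts}, $\Con_{n+1}(Y)$ implies each $Q_k$. For the converse, write $\Con_{n+1}(Y)$ as $\forall v\,\psi(v)$. Here $\psi\in\Sigma_{n+1}$ says: if $v=(p,x)$ and $p$ is a $Y$-proof of $\sigma(\bar x)$, then $\sigma(x)$, where $\sigma$ is the truth definition for $\Sigma_{n+1}$. Take a cut-free Tait derivation of a sequent consisting of $\pi$, $\exists v\neg\psi(v)$ and negated axioms of $T$. If we delete the formulas of the last two kinds from every sequent, only $\Pi_{n+1}$-formulas remain. We show that the disjunction of what remains at height $k$ is provable in $T+Q_k$.

Only the inferences introducing a deleted formula need attention. For a negated axiom, the minor formula is refutable in $T$. For $\exists v\neg\psi(v)$ we have $T+Q_k\vdash\chi(a)\vee\neg\psi(f(a))$, with $\chi\in\Pi_{n+1}$ and $f$ a term. Argue in $T+Q_{k+1}$, which proves $Q_k$, and let $f(a)=(p,x)$. If $\neg\psi(f(a))$, then $Y$ proves $\sigma(\bar x)$. Since $Y+Q_k$ proves $\chi(\bar a)\vee\neg\sigma(\bar x)$, it proves $\chi(\bar a)$. By $Q_{k+1}$ we get $\chi(a)$.
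\end{proof}

Let $D_n^\lambda(U):=T+\{\Con_n((U)_n^\de):\de<\lambda\}$, so that $(U)_n^\lambda=U+D_n^\lambda(U)$.

\begin{proposition}\label{schmerl}
Let $W:=T+\Con_{n+1}(U)$. Provably in $T$, for all $\al$:
\begin{enumerate}
\item $D_n^{\om^{1+\al}}(U)\equiv\Pi_{n+1}((W)_{n+1}^\al)$;
\item $D_n^{\varepsilon_\al}(U)\equiv\Pi_{n+1}(W+F_{1+\al})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For Item 1, put $a_\de:=\Con_n((U)_n^\de)$, $V^0:=U$ and $V^{1+\al}:=(W)_{n+1}^\al$. For $\al>0$, the theory $V^\al$ is the increasing union of the $T+\Con_{n+1}(V^\be)$ with $\be<\al$, and it proves $a_0$. So it suffices to show, by reflexive induction on $\al>0$, that
\begin{equation}\label{A}
\forall\de\quad\Pi_{n+1}(V^\al+a_\de)\equiv D_n^{\de+\om^\al}(U).
\end{equation}
For a limit $\lambda$, both $\Con_n(D_n^\lambda(U))$ and $a_\lambda$ are equivalent to $\forall\de{<}\lambda\,a_\de$. Hence the induction hypothesis gives, for $0<\be<\al$, a $T$-proof of
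\begin{equation}\label{B}
\forall\de\,\big(\Con_n(V^\be+a_\de)\leftrightarrow a_{\de+\om^\be}\big).
\end{equation}
For $\be=0$ this holds outright, because $U+a_\de\equiv(U)_n^{\de+1}$.

Fix $\de$ and $\be<\al$, and let $Y:=V^\be+a_\de$. By Lemma \ref{facts}, $\Con_{n+1}(Y)$ is equivalent to $\Con_{n+1}(V^\be)\wedge a_\de$. Applying \eqref{B} $k$ times, we get $T\vdash Q_k\leftrightarrow a_{\de+\om^\be\cdot k}$ for $k\geq1$. By Lemma \ref{red}, the left side of \eqref{A} is thus axiomatized by the $a_{\de+\om^\be\cdot k}$ with $\be<\al$ and $k<\om$. These indices are cofinal in $\de+\om^\al$, which proves \eqref{A}.

For Item 2, let $j>n$. The extra axiom of $W$ is $\Pi_{j+1}$, so $T+\Con_{j+1}(W)\equiv(W)^1_{j+1}$, and $D_j^\lambda(W)\equiv(W)_j^\lambda$ for $\lambda>0$. Item 1 for $W$ and $j$ therefore becomes Schmerl's formula $\Pi_{j+1}((W)_{j+1}^\ga)\equiv(W)_j^{\om^\ga}$ for $\ga>0$. Chaining the proofs of $j-k$ such formulas, $T$ finds for all $j>k>n$ a $T$-proof of
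\begin{equation}\label{C}
\forall\ga{>}0\,\Big(\Con_k\big((W)_j^\ga\big)\leftrightarrow\Con_k\big((W)_k^{\om_{j-k}(\ga)}\big)\Big).
\end{equation}
We now prove by reflexive induction on $\al$ that
\begin{equation}\label{Dd}
\forall k{>}n\quad\Pi_{k+1}(W+F_\al)\equiv(W)_k^{E(\al)}.
\end{equation}
This is clear for $\al=0$. For $\al>0$, the theory $W+F_\al$ is the directed union of the theories $Z_{j,\be}:=T+\Con_j(W+F_\be)$ with $j>k$ and $\be<\al$. The sentence $\Con_k(Z_{j,\be})$ is provable in $Z_{j+1,\be}$ and implies all $\Pi_{k+1}$-theorems of $Z_{j,\be}$. So these sentences axiomatize the left side of \eqref{Dd}. By the induction hypothesis, $T$ proves $Z_{j,\be}\equiv(W)_j^{E(\be)+1}$. By \eqref{C}, the same sentences are then provably equivalent to the $\Con_k((W)_k^\xi)$ with $\xi=\om_{j-k}(E(\be)+1)$. These axiomatize the right side of \eqref{Dd}.

Item 2 follows from \eqref{Dd} with $k=n+1$ and Item 1, as $\om^{1+\varepsilon_\al}=\varepsilon_\al$.
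\end{proof}

\section{Arithmetical completeness}\label{compl}

\subsection{Choosing among $\Sigma_{n+1}$-events}

A Solovay construction has to choose one among several events that may have occurred. Taking the least witness of a $\Sigma_{n+1}$-event would call for $\IS_n$, whereas we shall only have $\Con_n(T)$. The next lemma makes the choice with these means. In exchange, the chosen event is only known to occur under $[n]$.

\begin{lemma}\label{sel}
Given $\Pi_n$-formulas $\theta_1(v),\dots,\theta_m(v)$, possibly with parameters, there are $\Sigma_{n+1}$-formulas $\Sel_i(c)$ such that $T$ proves:
\begin{enumerate}
\item $\Sel_i(c)$ holds for at most one pair $(i,c)$;
\item if $\Con_n(T)$ and $\bigvee_i\exists v\,\theta_i(v)$, then $\Sel_i(c)$ holds for some pair;
\item $\Sel_i(c)\to[n]\,\exists v{\leq}\dot c\ \theta_i(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$, select the lexicographically least $(c,i)$ with $\theta_i(c)$. For $n>0$, write $\theta_i(v)$ as $\forall u\,\de_i(v,u)$ with $\de_i\in\Sigma_{n-1}$. For a $\Sigma_{n-1}$-formula $\exists y\,\eta(u,y)$, let $\forall^*u{\leq}b\,\exists y\,\eta$ abbreviate $\exists q\,\forall u{\leq}b\ \eta(u,(q)_u)$. If $n=1$, let $\forall^*$ be the ordinary bounded quantifier. The starred formula is $\Sigma_{n-1}$. It implies the unstarred one in $T$, and is equivalent to it in $T+\IS_{n-1}$. Put
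\[
B_i(c,b):=\exists v{\leq}c\ \forall^*u{\leq}b\ \de_i(v,u),\qquad B:=\textstyle\bigvee_iB_i.
\]
A coded set $C\ni0$ with maximum $c$ is a \emph{run} if
\[
\forall b{\leq}c\,\big(0<b\in C\to\neg B(b^-,b)\big)\quad\text{and}\quad\forall^*b{\leq}c\,\big(b\notin C\to B(b^-,b)\big),
\]
where $b^-$ is the largest element of $C$ below $b$. Being a run is $\Sigma_n$, so the following formula is $\Sigma_{n+1}$:
\[
\Sel_i(c):=\text{``some run has maximum $c$''}\wedge\forall b\,B_i(c,b)\wedge\bigwedge_{j<i}\exists b\,\neg B_j(c,b).
\]

For Item 1, two runs with maxima $c<c'$ agree up to $c$, by $\Delta_0$-induction. The next element $b$ of the longer run satisfies $\neg B(c,b)$, which excludes $\Sel_i(c)$. So $c$ is unique, and $c$ determines $i$.

For Item 2, we have $\IS_{n-1}$ by Lemma \ref{facts}. Suppose $\theta_i(v)$. Then $B(c,b)$ holds for all $c\geq v$ and all $b$. By induction there is a set $C\subseteq[0,v]$ containing $0$ such that $b\in C\leftrightarrow\neg B(b^-,b)$ for $0<b\leq v$. Let $c:=\max C$. If some $b>c$ satisfies $\neg B(c,b)$, then the least such $b$ exceeds $v$; add it to $C$ and rename it $c$. In either case $C$ is a run, and $B(c,b)$ holds for all $b>c$. Each $B_j(c,b)$ persists when $b$ decreases, so $\forall b\,B_j(c,b)$ holds for some $j$. The least such $j$ satisfies $\Sel_j(c)$.

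For Item 3, $\Sel_i(c)$ gives $[n]\forall b\,B_i(\dot c,b)$. For a numeral $\bar c$, the theory $T$ derives $\exists v{\leq}\bar c\ \theta_i(v)$ from $\forall b\,B_i(\bar c,b)$, by taking the maximum of $c+1$ supposed counterexamples. This derivation is elementary in $c$.
\end{proof}

\subsection{The Solovay sentences}

Fix a tableau and write $\be(y)$ for $\be(\Phi_y)$. Let $\hat y$ be the last $\D$-node on the branch from $o$ to $y$, including $y$ itself. If $y$ has a child of level $n$, then by (T2) it has the child belonging to $\D_n\top$. We call this the \emph{default} child of level $n$. By (T2) again, it is a leaf.

We describe a walk through the tableau, and $S_y$ will say that the walk ends at $y$. To each node we attach the theory
\[
\Theta_y:=F_{\be(y)}+S_y+\sum\{\Pi_{\ell(z)+1}(\Theta_z):z\text{ is a $\nb$-child of }y\}.
\]
Let $\Err_y(r)$ be the $\Sigma_{\ell(y)+1}$-formula saying that some false $\Pi_{\ell(y)+1}$-sentence has a $\Theta_y$-proof with code at most $r$. The \emph{trigger} of $z$ is
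\[
\tau_z:=\begin{cases}\exists r\,\Err_z(r)&\text{if $z$ is a $\D$-node,}\\
\exists r\,(\Sel_{\hat z}(r)\wedge\Err_z(r))&\text{if $z$ is a $\nb$-node.}\end{cases}
\]
Write $\tau_z$ as $\exists v\,\theta_z(v)$ with $\theta_z\in\Pi_{\ell(z)}$. For a $\D$-node, let $v$ code the proof together with a counterexample to its conclusion, so that $\exists v{\leq}r\,\theta_z(v)$ implies $\Err_z(r)$. The formulas $\Sel_z$ come from Lemma \ref{sel}, applied to the root alone and to each family of all level $n$ children of one node.

For $\ell(y)\leq n\leq N+1$, the sentence $P_{y,n}$ says that the walk stands at $y$ and is ready for a move of level $n$. Start with $P_{o,0}:=\exists c\,\Sel_o(c)$. If $y$ has no child of level $n$, put $P_{y,n+1}:=P_{y,n}$. Otherwise let $z$ range over these children, let $d$ be the default one, let $I:=\bigwedge_z\neg\exists c\,\Sel_z(c)$, and put
\begin{align*}
P_{y,n+1}&:=P_{y,n}\wedge I\wedge\Con_n(T),\\
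P_{z,n}&:=P_{y,n}\wedge\exists c\,\Sel_z(c)\qquad(z\neq d),\\
P_{d,n}&:=P_{y,n}\wedge\big(\exists c\,\Sel_d(c)\vee(I\wedge\neg\Con_n(T))\big).
\end{align*}
These definitions mention the $S_x$ only through their G\"odel numbers, and $\Sel_z$ contains $\Sel_y$ only for proper ancestors $y$ of $z$. So the fixed point theorem provides sentences with $T\vdash S_y\leftrightarrow P_{y,N+1}$. Finally, define the $\Sigma_{\ell(\hat y)+1}$-formula
\[
\rho_y(r):=\Sel_{\hat y}(r)\wedge\Err_{\hat y}(r).
\]

\begin{lemma}\label{basic}
The following hold provably in $T$.
\begin{enumerate}
\item For $n\leq N$, $P_{y,n}$ is the exclusive disjunction of $P_{y,n+1}$ and the $P_{z,n}$ for the children $z$ of level $n$. Hence $P_{o,0}$ is the exclusive disjunction of all $S_x$.
\item If $z$ is a child of $y$ of level $n$, then $P_{y,n+1}\to\Con_n(T)\wedge\neg\tau_z$.
\item There is $\sigma_{y,n}\in\Sigma_{n+1}$ with $\sigma_{y,n}\to P_{y,n}$ and $P_{y,n}\wedge\Con_n(T)\to\sigma_{y,n}$. Unless $y$ is a default node of level $n$, $P_{y,n}$ is itself $\Sigma_{n+1}$.
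\item $P_{y,n}\wedge\Con_n(T)\to\exists r\,[n]\rho_y(\dot r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 2 follow from the corresponding items of Lemma \ref{sel}. The complexity claim in Item 3 follows by induction along the definition, since default nodes have no children. For a default node of level $n$, obtain $\sigma_{y,n}$ by dropping the second disjunct. In Item 4, let $m:=\ell(\hat y)\leq n$. We have $P_{\hat y,m}$ and $\Con_m(T)$, so $\Sel_{\hat y}(r)$ for some $r$. Lemmas \ref{facts}.2 and \ref{sel}.3 give $[m]\rho_y(\dot r)$, and hence $[n]\rho_y(\dot r)$.
\end{proof}

Say that a theory $U$ \emph{postpones} $y$ if $T\vdash\forall r\,\Box_U\neg\rho_y(\dot r)$. The next lemma replaces the familiar property $S_y\to\Box\neg S_y$ of Solovay sentences.

\begin{lemma}\label{key}
The theory $F_{\be(y)}+S_y$ postpones $y$.
\end{lemma}

\begin{proof}
Given $r$, we derive a contradiction in $U:=F_{\be(y)}+S_y+\rho_y(\bar r)$. The derivation is elementary in $r$, so $T$ verifies that it exists.

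First, $U$ proves $\Err_y(\bar r)$. For a $\D$-node this is part of $\rho_y(\bar r)$. Let $y$ be a $\nb$-node of level $n$. Its task has the conjunct $\D_{n+1}\top$, so $y$ has a child of level $n+1$, and $S_y$ implies $\Con_{n+1}(T)$. Also $S_y$ implies $\exists c\,\Sel_y(c)$, and so $[n]\tau_y$. By Lemma \ref{facts}.3 we obtain $\tau_y$. The number in $\tau_y$ must be $r$ by Lemma \ref{sel}.1, which gives $\Err_y(\bar r)$.

Second, $U$ proves $\neg\Err_y(\bar r)$. Let $z$ be a $\nb$-child of $y$. Then $S_y$ implies $\neg\tau_z$, and $\hat z=\hat y$, so $U$ proves $\neg\Err_z(\bar r)$. Hence $U$ proves each $\Pi_{\ell(z)+1}$-sentence that has a $\Theta_z$-proof with code at most $r$. Recall that the axioms of $\Pi_{\ell(z)+1}(\Theta_z)$ beyond $T$ contain the numerals of their proofs. It follows that $U$ proves every axiom of $\Theta_y$ with code at most $r$, and so the conclusion of every $\Theta_y$-proof with code at most $r$. Going through these finitely many proofs, $U$ obtains $\neg\Err_y(\bar r)$.
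\end{proof}

\begin{cor}\label{false}
If $\ga>\be(y)$, then $F_\ga\vdash\neg S_y$. In particular, $S_y$ is false in $\mathbb N$.
\end{cor}

\begin{proof}
In $F_\ga+S_y$, Lemmas \ref{basic}.4 and \ref{facts}.3 give $\exists r\,\rho_y(r)$. Uniform reflection for $F_{\be(y)}$, applied to Lemma \ref{key}, gives $\forall r\,\neg\rho_y(r)$.
\end{proof}

\subsection{The truth lemma}

Define an interpretation by
\[
p^*:=\bigvee\{S_x:p\in\Phi_x\},\qquad X^*:=\bigvee\{F_{\be(x)}+S_x:X\in\Phi_x\},
\]
where an empty disjunction is inconsistent. We aim to show, for every formula $\varphi\in\Gamma$ and every node $x$, that
\begin{equation}\label{TL}
T\vdash S_x\to\varphi^*\ \text{ if }\varphi\in\Phi_x,\qquad T\vdash S_x\to\neg\varphi^*\ \text{ if }\varphi\notin\Phi_x.
\end{equation}
Call a clause in $\Gamma$ \emph{settled} if all formulas occurring in it satisfy \eqref{TL} at all nodes.

\begin{lemma}\label{lower}
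If the task $s_y$ is settled, then $T\vdash s_y^*\subseteq\Theta_y$.
\end{lemma}

\begin{proof}
We use induction on $s_y$. All its conjuncts lie in $\Phi_y$. So those that are formulas, theory variables or constants denote subtheories of $F_{\be(y)}+S_y$. A conjunct $\nb_nu$ belongs to a $\nb$-child $z$ with task $u$. By induction $\Pi_{n+1}(u^*)\subseteq\Pi_{n+1}(\Theta_z)\subseteq\Theta_y$.
\end{proof}

\begin{lemma}\label{upper}
Let $\ell(y)\leq k\leq N+1$, and let $s\in\Gamma$ be a settled $k$-clause.
\begin{enumerate}[(a)]
\item If $\nb_ks\notin\Phi_y$, then $s^*+P_{y,k}$ is inconsistent.
\item If $\D_ks\notin\Phi_y$, then $s^*+P_{y,k}$ postpones $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both claims for all $y$, by downward induction on $k$ with a side induction on $s$. Note that an inconsistent theory postpones every node.

\textbf{The case $k=N+1$.} Here $P_{y,k}$ is equivalent to $S_y$, and $s$ has no $\nb$-conjuncts. Suppose that some conjunct of $s$ is not in $\Phi_y$. Then its interpretation refutes $S_y$: by \eqref{TL} for a formula, by Lemma \ref{basic}.1 for a theory variable, and by Corollary \ref{false} for a constant. Suppose instead that $s\in\Phi_y$. By (T4) we are in case (b), and either $\be(y)=0$, or $s$ has $\F_{\be(y)}$ or a theory variable as a conjunct. In each of these cases $s^*+S_y$ provably contains $F_{\be(y)}+S_y$, and Lemma \ref{key} applies.

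\textbf{The case $k\leq N$.} We first prove the claims with $P_{y,k+1}$ in place of $P_{y,k}$. Let $\Op$ be $\nb$ in (a) and $\D$ in (b). If $\Op_{k+1}s^{\geq k+1}\notin\Phi_y$, we are done by the main induction hypothesis. Otherwise (T3) provides a conjunct $\nb_ku$ of $s$ with $\Op_ku\notin\Phi_y$. By the side induction hypothesis, $u^*$ proves
\[
\neg\sigma_{y,k}\ \text{ in case (a)},\qquad\neg(\sigma_{y,k}\wedge\rho_y(\bar r))\ \text{ for all $r$ in case (b)},
\]
the latter verifiably in $T$. It also proves $\Con_k(T)$, since $u$ has the conjunct $\D_{k+1}\top$. All these sentences are $\Pi_{k+1}$, so they are provable in $(\nb_ku)^*\subseteq s^*$. Since $P_{y,k+1}\wedge\Con_k(T)$ implies $\sigma_{y,k}$, the claims for $P_{y,k+1}$ follow.

By Lemma \ref{basic}.1, $P_{y,k}$ is the disjunction of the $P_{z,k+1}$, where $z$ is $y$ or is reached from $y$ through nodes of level $k$. We apply what we have just proved to each such $z$. In case (a), we have $\nb_ks\notin\Phi_z$ by (E1). In case (b) there are two possibilities. If the path to $z$ enters a $\D$-node, then $\nb_ks\notin\Phi_z$ by (E1) and (E3), so $s^*+P_{z,k+1}$ is inconsistent. If it does not, then $\D_ks\notin\Phi_z$ by (E1) and $\rho_z=\rho_y$, so $s^*+P_{z,k+1}$ postpones $y$.
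\end{proof}

\begin{lemma}\label{truth}
Every formula in $\Gamma$ satisfies \eqref{TL} at every node.
\end{lemma}

\begin{proof}
We use induction on the formula. Variables and connectives are handled by Lemma \ref{basic}.1 and (T1). Consider $\D_ns$, where $s$ is settled by the induction hypothesis. Let $y$ be the last node of level at most $n$ on the branch to $x$. Then $S_x$ implies $P_{y,n+1}$ and $P_{y,n}$. By (E2), $\Phi_x$ and $\Phi_y$ agree on $\D_ns$.

If $\D_ns\in\Phi_y$, let $z$ be the corresponding child of $y$. By Lemma \ref{basic}.2, $S_x$ implies $\neg\tau_z$, which is $\Con_n(\Theta_z)$. Lemma \ref{lower} gives $\Con_n(s^*)$.

If $\D_ns\notin\Phi_y$, argue in $T$ and assume $S_x$ and $\Con_n(s^*)$. Then $\Con_n(T)$ holds. By Items 3 and 4 of Lemma \ref{basic}, we have $[n]P_{y,n}$ and $[n]\rho_y(\dot r)$ for some $r$. So $s^*+P_{y,n}+\rho_y(\bar r)$ is consistent by Lemma \ref{facts}.2. This contradicts Lemma \ref{upper}(b).
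\end{proof}

\subsection{The two completeness theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
Theorem \ref{soundness} shows that (i) implies (ii), and (ii) implies (iii) since $T$ is sound. We claim that (iii) fails if some tableau refutes $t\vdash s$. By Proposition \ref{tab}, all three conditions are then equivalent to the absence of a refuting tableau, which is decidable.

Take the interpretation given by a refuting tableau. By soundness we may identify $t$ and $s$ with their normal forms. All $S_x$ are false by Corollary \ref{false}, so $P_{o,0}$ is false. By Lemma \ref{sel}.2, $\tau_o$ is false, and therefore $\Theta_o$ is consistent. By Lemmas \ref{lower} and \ref{truth}, $\Theta_o$ contains $t^*+S_o$. Hence $t^*$ does not prove $\neg S_o$.

On the other hand, every component of $s$ outside $\Phi_o$ denotes a theory that proves $\neg S_o$. For formulas, theory variables and constants we saw this in the first case of Lemma \ref{upper}. For a component $\nb_ku$, Lemma \ref{upper}(a) shows that $u^*$ proves $\neg P_{o,k}$. This sentence is $\Pi_{k+1}$ by Lemma \ref{basic}.3, and it implies $\neg S_o$. Since the combination $s$ is false at $\Phi_o$, induction on it gives $s^*\vdash\neg S_o$. So $s^*\not\subseteq t^*$.
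\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\F_\be\vdash\varphi$ is derivable, then every $\varphi^*$ is a theorem of the sound theory $F_\be$. For the converse, put $\varphi$ in normal form and choose $\be>0$ above the indices of all its constants. We show that some $\varphi^*$ is false if $\F_\be\vdash\varphi$ is not derivable for this $\be$. Decidability then follows from Theorem \ref{main1}.

By Proposition \ref{tab} there is a tableau with $s_o=\F_\be$ and $\varphi\notin\Phi_o$. Its root has no $\nb$-children, so $\hat y\neq o$ for all $y\neq o$. We repeat the construction with three changes: $P_{o,0}:=\top$, $\rho_o(r):=\top$, and $o$ is left out of the disjunctions defining the $X^*$. Lemma \ref{basic} still holds. Lemma \ref{key}, Corollary \ref{false} and Lemma \ref{lower} hold for $y\neq o$ with the same proofs.

Lemma \ref{upper} holds for the clauses whose constants all have index below $\be$. Only the case $k=N+1$, $y=o$ has to be checked again. If $s$ has a conjunct that is a theory variable or a formula outside $\Phi_o$, then $s^*+S_o$ is inconsistent. Otherwise $s\in\Phi_o$, and (T4) puts both $\nb_{N+1}s$ and $\D_{N+1}s$ in $\Phi_o$, so there is nothing to prove.

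The proof of Lemma \ref{truth} uses Lemma \ref{lower} only at nodes other than $o$. It therefore applies to $\varphi$ and gives $T\vdash S_o\to\neg\varphi^*$. The disjunction of all $S_x$ is now true, while $S_x$ is false for $x\neq o$. Hence $S_o$ is true and $\varphi^*$ is false.
\end{proof}

\section{Miscellanea}\label{misc}

\subsection{Provability logics of families of theories}

Among the theories denoted by variable-free guarded terms are $\IS_n$ for $n\geq1$, the arithmetical version of $\mathrm{PRA}$, and $\PA$, presented as $\D_{n+1}\top$, $\pr{1^\om}\top$ and $\F_1$ (see \cite{B05}). The class is closed under unions, intersections and all Turing progressions. Beklemishev \cite{B96} treated pairs such as $(\mathrm{PRA},\IS_n)$ and $(\IS_m,\IS_n)$. Our theorems cover all finite families in the class, including families of incomparable theories.

\begin{cor}
Let $t_0,\dots,t_k$ be variable-free guarded terms, and read $\Box_i$ as provability in $t_i^*$. The set of modal formulas in $\Box_1,\dots,\Box_k$ all of whose arithmetical instances are provable in $t_0^*$ is decidable, uniformly in the terms. So is the set of those all of whose instances are true.
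\end{cor}

\begin{proof}
Replace $\Box_i\varphi$ by $\neg\D_0(t_i\wedge\neg\varphi)$, and apply Theorems \ref{main1} and \ref{main2}.
\end{proof}

\subsection{Limit stages}

Hermo Reyes and Joosten mention the infinitary rule that infers $t\vdash\pr{n^\lambda}s$ from $t\vdash\pr{n^\be}s$ for all $\be$ below the limit $\lambda$. This rule preserves condition (iii) of Theorem \ref{main1}. It is therefore admissible in $\LL$ for guarded terms.

Under a consistency statement, limit stages behave differently. We have $\D_1t\vdash\nb_1(t\wedge\nb_0\D_1t)$ by Axioms 3 and 5, so Axioms 3, 4 and 9 give
\[
\D_0\pr{0^\om}t\equiv\D_0\D_1t.
\]
Thus $\D_1\top$ implies $\D_0\pr{0^k}\top$ for every finite $k$, but by G\"odel's theorem not for $k=\om$. The same equivalence and Axiom 2 yield the law
\[
\D_0\pr{0^\om}(X\vee Y)\vdash\D_0\pr{0^\om}X\vee\D_0\pr{0^\om}Y.
\]
This fails with $1$ in place of $\om$, as one sees by taking $\neg\D_0\top$ for $X$ and $\D_0\top\wedge\neg\D_0\D_0\top$ for $Y$.

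\subsection{Unguarded conservativity operators}

The calculus is sound for all terms. The guard on $\nb_n$ places no restriction on statements about Turing progressions, but our completeness proof relies on it, notably in Lemmas \ref{key} and \ref{upper}. We leave open whether $\LL$ remains complete when unguarded operators $\nb_n$ are nested arbitrarily in Boolean formulas.

\end{document}
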